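\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Structure Theorem for the Birkhoff Center
of Competitive Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheng, Wang and Zhang proved that a connected component of the Birkhoff
center of a dissipative, strongly competitive flow either consists of
strongly ordered equilibria, or is unordered and lies on one of countably
many disjoint invariant open $(n-1)$-cells. We give a short proof that uses
only elementary topology and quotes no result from the theory of monotone
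systems. Its main step is to consider the longest arc of a nonwandering orbit
that lies below some point of a second orbit closure. The flow is only
assumed continuous, the order cone is arbitrary, and the conclusion holds for
the whole nonwandering set.
\end{abstract}

\section{Introduction}

Species compete when the growth of each one hinders the growth of the others.
The flow of such a model preserves a partial order when time runs backward.
Smale \cite{Sm76} showed that this does not prevent complicated behavior,
since arbitrary dynamics of one dimension less can occur inside a competitive
system. Hirsch \cite{H82,H85,H88} proved a converse for individual orbits:
limit sets are unordered, and under mild assumptions those of the
nonconvergent orbits lie on countably many invariant cells of codimension
one. An account of the theory is given in \cite{S95}.

Statistical questions involve many orbits at once. They lead to the
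\emph{Birkhoff center}, the closure of the set of recurrent points, which
carries every invariant probability measure. Sheng, Wang and Zhang
\cite[Theorem 2.1]{SWZ} determined its structure for continuous, dissipative,
strongly competitive flows on $\RR^n$. Each connected component is unordered
or consists of strongly ordered equilibria, and the components of the first
kind lie on a canonical countable family of disjoint invariant open
$(n-1)$-cells. One-point components must be counted with the second kind
(see Remark \ref{r:single}).

Their proof rests on an \emph{intersection principle}: a recurrent point and
another point of the Birkhoff center cannot be ordered without being strongly
ordered. They reach it through IP sets of return times, estimates on
Hausdorff distances, and a limit-set dichotomy for recurrent points. To place
the components on cells they also use the generic convergence theorem, the
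monotone convergence criterion and Hirsch's theorem on cells. For $C^1$
systems with strongly positive derivatives, the dichotomy had been obtained
earlier by Hirsch \cite[Theorem 1.6]{H99}, for all attractor-free sets, from
generic convergence and Mierczy\'nski's theory of p-arcs. It has recently
been extended to homogeneous spaces by Niu, Wang and Zhang \cite{NWZ}, and to
nested invariant cones by Cheng, Zhang and Zhou \cite{CZZ}. Both extensions
again pass through a limit-set dichotomy for recurrent points.

The purpose of this paper is to prove the theorem of \cite{SWZ} with none of
these tools. Reverse time, so that the flow is strongly monotone. Let $x$ be
nonwandering and let $z$ be a point of the attractor strongly above $x$.
Among the arcs of the orbit of $x$ centered at $x$, consider the longest one
that lies below some point of the forward orbit closure of $z$. If its length
were finite, flowing forward would create room to lengthen it, and the
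nonwandering property would bring the longer arc back to $x$. So the whole
orbit of $x$ is eventually below the orbit of $z$ (Proposition \ref{p:key}).

This one fact gives both halves of the theorem. It yields the intersection
principle for all nonwandering points, and the dichotomy follows by
connectedness. It also shows that the points just above an unordered
component converge to the least nonwandering point above that component, or
to infinity if there is none. The limit determines the cell.

Several ingredients come from earlier work. The intersection principle as the
route to the dichotomy, and the need for a cell at infinity, are due to
\cite{SWZ}. Sliding an orbit along itself up to an extremal time is a
familiar device in Hirsch's theory of limit sets (see \cite[Chapter 1]{S95}),
and it is applied to a single recurrent orbit in \cite{CZZ}. The
connectedness argument in Subsection \ref{ss:dich} is a form of Schmeidler's
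theorem \cite{Sch} on complete preferences. Lemma \ref{l:absorb} is modeled
on \cite[Theorem 1.7]{H99}, a statement for smooth systems that comes from
work of Bena\"{\i}m and Hirsch, and on the absorbing principles of
\cite{H88,SWZ}. The cells attached to equilibria are those of \cite{H88}, and
the use of boundaries of invariant increasing sets follows Hirsch and
Tak\'a\v{c} \cite{T91}. Our contribution is the direct proof of Proposition
\ref{p:key} and the reduction of the whole theorem to it.

Section \ref{s:main} fixes notation and states the results. Section
\ref{s:int} proves the intersection principle, and Section \ref{s:geo} proves
the dichotomy and constructs the cells. The appendix contains an example
about one-point components, which is not used in the proofs.

\section{Notations and Main Results}\label{s:main}

Let $C^+\subset\RR^n$ be a closed convex cone with nonempty interior and
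$C^+\cap(-C^+)=\{0\}$. We write $x\le y$, $x<y$ and $x\ll y$ when $y-x$
belongs to $C^+$, $C^+\setminus\{0\}$ and $\operatorname{Int}C^+$,
respectively. An inequality involving sets is required to hold for all their
elements. The relation $\le$ is closed, the relation $\ll$ is open, and the
sets $\{w:A\ll w\}$ and $\{w:w\ll A\}$ are open when $A$ is compact. By
compactness of the unit sphere there is a constant $c$ such that
\begin{equation}\label{e:normal}
0\le u\le w\quad\Longrightarrow\quad |u|\le c|w|.
\end{equation}
Points $x,y$ are \emph{related} if $x\le y$ or $y\le x$. A set is
\emph{unordered} if no two distinct points of it are related, and
\emph{strongly ordered} if any two distinct points of it satisfy $x\ll y$ or
$y\ll x$. An \emph{open $(n-1)$-cell} is a set homeomorphic to $\RR^{n-1}$.
We fix a vector $v\gg0$.

Let $\Phi$ be a continuous flow on $\RR^n$. We denote by $E$ its set of
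equilibria, by $O(x)$ the full orbit of $x$, and by $\omega(x),\alpha(x)$ the
limit sets of $x$. A set is \emph{invariant} if it is a union of full orbits.
The Birkhoff center is $\mathcal B(\Phi)=\overline{\{x:x\in\omega(x)\}}$. As
in \cite{SWZ}, we assume throughout:

\medskip
\noindent\textbf{(H1)} (Competition) If $\Phi_tx<\Phi_ty$ for some $t>0$,
then $x\ll y$.

\smallskip
\noindent\textbf{(H2)} (Dissipation) There is a compact invariant set
$\Gamma$ that attracts every compact set uniformly.
\medskip

Both hypotheses survive the replacement of $C^+$ by $-C^+$. We work with the
reversed flow $\Psi_t=\Phi_{-t}$, for which (H1) reads
\begin{equation}\label{e:mono}
x<y\quad\Longrightarrow\quad\Psi_tx\ll\Psi_ty\quad\text{for all }t>0.
\end{equation}
Thus $\alpha(z)$ is the set of limit points of $\Psi_tz$ as $t\to+\infty$.
If $\Psi_{t_i}z$ is bounded for some $t_i\to+\infty$, then
$z=\Phi_{t_i}(\Psi_{t_i}z)$ lies in $\Gamma$ by (H2). Hence
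\begin{equation}\label{e:escape}
z\notin\Gamma\quad\Longrightarrow\quad|\Psi_tz|\to\infty
\quad\text{as }t\to+\infty.
\end{equation}

The \emph{nonwandering set} $\Omega$ consists of the points $x$ for which
there are $x_i\to x$ and $t_i\to+\infty$ with $\Psi_{t_i}x_i\to x$. It is the
same for $\Phi$ and for $\Psi$. It is closed and invariant and contains every
limit set, so $\mathcal B(\Phi)\subset\Omega$. By (H2) we have
$\Omega\subset\Gamma$, so $\Omega$ is compact. The connected components of a
closed invariant set are closed and invariant, because orbits are connected.

\begin{thm}\label{t:main}
Assume {\rm(H1)--(H2)}. Let $B$ be a connected component of
$\mathcal B(\Phi)$ or, more generally, any nonempty connected invariant
subset of $\Omega$. Then exactly one of the following holds:

{\rm(i)} $B$ is unordered and has more than one point;

{\rm(ii)} $B$ consists of strongly ordered equilibria.

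\noindent Moreover, there is a canonically defined countable family
$\mathcal F$ of pairwise disjoint, invariant, unordered open $(n-1)$-cells
such that every $B$ of type {\rm(i)} lies on one element of $\mathcal F$.
\end{thm}

\begin{rmk}\label{r:single}
A one-point component is an equilibrium, and it is vacuously both unordered
and strongly ordered. The alternatives in \cite[Theorem 2.1]{SWZ} are stated
as exclusive, and we have made explicit that such a component belongs to
(ii). This reading is forced: the appendix shows that the assertion about
$\mathcal F$ would otherwise be false. The proof in \cite{SWZ} also needs two
points, at the step $B<\sup B$.
\end{rmk}

By the Poincar\'e recurrence theorem, the support of an invariant probability
measure is a closed invariant subset of $\mathcal B(\Phi)$. So Theorem
\ref{t:main} contains the following result, from which
\cite[Corollary 2.3]{SWZ} deduces that the topological entropy vanishes when
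$n=3$.

\begin{thm}\label{t:meas}
Assume {\rm(H1)--(H2)}. Each connected component of the support of an
invariant probability measure consists of strongly ordered equilibria or lies
on one element of $\mathcal F$.
\end{thm}

\section{Intersection Principle for Nonwandering Points}\label{s:int}

Recurrence enters the proof only through the following observation.

\begin{lem}[Return Lemma]\label{l:return}
Let $x\in\Omega$, let $G$ be an open set that meets $O(x)$, and let $F$ be a
closed set with $\Psi_tG\subset F$ for all large $t$. Then $O(x)\subset F$.
\end{lem}

\begin{proof}
Since $\Omega$ is invariant, we may assume $x\in G$. Take $x_i\in G$ and
$t_i\to+\infty$ with $\Psi_{t_i}x_i\to x$. For every $s\in\RR$ we get
$\Psi_sx=\lim_i\Psi_{s+t_i}x_i\in F$.
\end{proof}

\begin{lem}\label{l:orbit}
If $x\in\Omega$, then $\overline{O(x)}$ is unordered.
\end{lem}

\begin{proof}
Suppose not. By \eqref{e:mono}, $\overline{O(x)}$ contains two points related
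by $\ll$, and hence so does $O(x)$. Replacing $C^+$ by $-C^+$ if necessary,
we find $u\in O(x)$ and $T>0$ with $\Psi_{-T}u\ll u$. The set
$\{t>0:u\ll\Psi_tu\}$ contains $T$, is open, and is closed under addition. It
therefore contains all large $t$. So Lemma \ref{l:return} applies to
$G=\{w:u\ll w\}$, which contains $\Psi_Tu$, and $F=\{w:u\le w\}$. It gives
$u\le O(x)$, which contradicts $\Psi_{-T}u\ll u$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{p:key}
Let $x\in\Omega$, $z\in\Gamma$ and $x<z$. Then $\overline{O(x)}\ll\Psi_tz$
for all large $t$.
\end{prop}

\begin{proof}
For $x\in E$ this is \eqref{e:mono}, so let $x\notin E$. After applying
$\Psi_1$ to both points, we may assume $x\ll z$. Put $A=\overline{O(x)}$ and
$K=\overline{\{\Psi_tz:t\ge0\}}$. Both sets are compact. For $r\ge0$ let
\[
F_r=\{w\in\RR^n:\text{ there is }k\in K\text{ with }\Psi_sw\le k
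\text{ for all }|s|\le r\}.
\]
This set is closed because $K$ is compact. For $t\ge0$ we have
$\Psi_tK\subset K$, and hence $\Psi_tF_r\subset F_r$.

Let $\rho=\sup\{r:x\in F_r\}$. Since $x\ll z$, we have $0<\rho\le\infty$. By
compactness of $K$ there is a single $k\in K$ with
\[
\Psi_sx\le k\qquad\text{for all }|s|<\rho .
\]
This arc contains two distinct points of the unordered set $A$, so
$k\notin A$.

Suppose $\rho<\infty$. Then $\Psi_sx<k$ for $|s|\le\rho$, and \eqref{e:mono}
gives
\[
\Psi_s(\Psi_1x)\ll\Psi_1k\qquad\text{for all }|s|\le\rho .
\]
As $\ll$ is open and $[-\rho,\rho]$ is compact, these inequalities persist
when $\rho$ is replaced by some $r>\rho$ and $\Psi_1x$ by any point of some
open neighborhood $G$ of $\Psi_1x$. Thus $G\subset F_r$, and Lemma
\ref{l:return} gives $x\in F_r$. This contradicts the definition of $\rho$.

Hence $\rho=\infty$, so $A<k$ and $A=\Psi_1A\ll\Psi_1k$. The open set
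$\{w:A\ll w\}$ therefore meets $K$, and so it contains $\Psi_{t_0}z$ for some
$t_0$. By \eqref{e:mono} it contains $\Psi_tz$ for all $t\ge t_0$.
\end{proof}

\begin{prop}[Intersection Principle]\label{p:int}
If $x,y\in\Omega$ and $x<y$, then $O(x)\ll O(y)$. In particular, $x\ll y$.
\end{prop}

\begin{proof}
Put $A=\overline{O(x)}$. By Proposition \ref{p:key}, $O(y)$ meets
$G=\{w:A\ll w\}$. Lemma \ref{l:return} with $F=\{w:A\le w\}$ gives
$A\le O(y)$. Since $A$ is unordered, $y\notin A$, and so $A<O(y)$. Now apply
$\Psi_1$ to both sides.
\end{proof}

This contains \cite[Proposition 3.5]{SWZ}, where one of the two points is
recurrent and the other belongs to $\mathcal B(\Phi)$.

\section{Geometric Structure of the Birkhoff Center}\label{s:geo}

We split Theorem \ref{t:main} into two statements. The first is the
dichotomy.

\begin{thm}\label{t:dich}
A nonempty connected invariant set $B\subset\Omega$ is either unordered with
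more than one point, or a strongly ordered set of equilibria.
\end{thm}

To define the cells, we adjoin a symbol $\infty$ with $z\ll\infty$ for all
$z\in\RR^n$, and we let $\Psi_tz\to\infty$ mean $|\Psi_tz|\to\infty$. Limits
are taken as $t\to+\infty$. For $q\in E\cup\{\infty\}$ put
\begin{align*}
R(q)&=\{z:\Psi_tz\to q,\text{ and for some }a\in\RR^n,\
        a\le\Psi_tz\ll q\text{ for all large }t\},\\
U(q)&=\{z:r\ll\Psi_tz\text{ for some }r\in R(q)\text{ and some }t\in\RR\},\\
L(q)&=\{z:\Psi_tz\ll q\text{ for some }t\in\RR\},\\
M(q)&=L(q)\cap\partial U(q).
\end{align*}
Let $\mathcal F$ be the family of the nonempty sets $M(q)$. It is determined
by the flow and the cone, with no choices.

\begin{thm}\label{t:cells}
The family $\mathcal F$ is countable, and its elements are pairwise disjoint,
invariant, unordered open $(n-1)$-cells. Every unordered connected component
of $\Omega$ with more than one point lies on one of them.
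\end{thm}

These two theorems imply Theorem \ref{t:main}. Indeed, if $B$ is of type (i),
the component of $\Omega$ containing $B$ has two unrelated points. It is then
unordered by Theorem \ref{t:dich}, and Theorem \ref{t:cells} applies to it.

\begin{rmk}
For $q\in E$, the set $R(q)$ is the basin of lower repulsion of $q$, and
$M(q)$ is its lower boundary $M_-(q)$ from \cite{H88,SWZ}. Our cell at
infinity is defined without the point $\inf\Gamma$ used in \cite{SWZ}, which
need not exist for a general cone. Applying Theorem \ref{t:cells} to $-C^+$
gives a second family with the same properties, so each $B$ of type (i) lies
in the intersection of an upper and a lower cell, as in
\cite[Theorem 4.2]{SWZ}.
\end{rmk}

\subsection{Proof of Theorem \ref{t:dich}}\label{ss:dich}

Let $x,y\in B$ be unrelated. The set $\{w\in B:w\le x,\ w\le y\}$ contains
neither $x$ nor $y$, so by Proposition \ref{p:int} it equals
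$\{w\in B:w\ll x,\ w\ll y\}$. It is thus a closed, open and proper subset of
$B$, hence empty. In the same way, $x$ and $y$ have no common upper bound in
$B$. It follows that being related is an equivalence relation on $B$.

Every class is closed in $B$. A class with more than one point is also open
in $B$, because each of its points is related to another one by $\ll$. So
either $B$ has several classes, all of them single points, or $B$ is one
class. In the first case $B$ is unordered and has more than one point. In the
second case $B$ is strongly ordered by Proposition \ref{p:int}, and then each
orbit in $B$ is a single point by Lemma \ref{l:orbit}. \qed

\subsection{Proof of Theorem \ref{t:cells}}

All four sets $R(q),U(q),L(q),M(q)$ are invariant, and $U(q),L(q)$ are open.
By \eqref{e:mono}, if the condition defining $U(q)$ or $L(q)$ holds at one
time, then it holds at all later times, with $r$ moved along its orbit. We
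shall use two consequences:
\begin{gather}
x\in\overline{U(q)},\ x\ll y\quad\Longrightarrow\quad y\in U(q),
\label{e:upper}\\
z\in U(q)\cap L(q)\quad\Longrightarrow\quad\Psi_tz\to q.\label{e:limit}
\end{gather}
For \eqref{e:upper}, choose $x'\in U(q)$ with $x'\ll y$ and apply $\Psi_t$
with $t$ large. For \eqref{e:limit}, move $z$ along its orbit so that
$r\ll z\ll q$ with $r\in R(q)$. Then $a\le\Psi_tr\le\Psi_tz\ll q$ for large
$t$. By \eqref{e:normal} we get $|q-\Psi_tz|\le c|q-\Psi_tr|$ if $q\in E$,
and $|\Psi_tr-a|\le c|\Psi_tz-a|$ if $q=\infty$. In both cases
$\Psi_tz\to q$.

\begin{prop}\label{p:cells}
The sets $M(q)$ are pairwise disjoint, and only countably many are nonempty.
Each nonempty $M(q)$ is an unordered open $(n-1)$-cell.
\end{prop}

\begin{proof}
The open sets $U(q)\cap L(q)$ are pairwise disjoint by \eqref{e:limit}, so
only countably many are nonempty. If $z\in M(q)$, then
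$z+\varepsilon v\in U(q)\cap L(q)$ for all small $\varepsilon>0$ by
\eqref{e:upper}. This proves the first sentence.

Now fix $q$ with $M=M(q)\ne\emptyset$, and write $U=U(q)$. If $x<y$ in $M$,
then $\Psi_1x\ll\Psi_1y$ in $\partial U$, contrary to \eqref{e:upper}. So $M$
is unordered.

We next show that $D=\{z\in\partial U:z\ll q\}$ is an open $(n-1)$-cell.
Since $M$ is nonempty and invariant, there is a point $m\in D$. Choose a
linear functional $\ell$ that is positive on $C^+\setminus\{0\}$, and set
\[
\begin{array}{lll}
P=\{p:\ell(p)=0\},&\gamma(p,s)=p+sv,&\text{if }q=\infty,\\[1mm]
P=\{p\gg0:\ell(p)=1\},&\gamma(p,s)=q-e^{-s}p,&\text{if }q\in E.
\end{array}
\]
In both cases $P$ is a nonempty open convex subset of an affine hyperplane,
hence an open $(n-1)$-cell, and $\gamma$ is a homeomorphism from $P\times\RR$
onto $\{z:z\ll q\}$. Each curve $s\mapsto\gamma(p,s)$ is increasing for
$\ll$. It is $\ll m$ for $s$ near $-\infty$ and $\gg m$ for $s$ near
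$+\infty$. By \eqref{e:upper} it meets $\partial U$ at exactly one parameter
$\sigma(p)$, and
\[
\sigma(p)<s\iff\gamma(p,s)\in U,\qquad
\sigma(p)>s\iff\gamma(p,s)\notin\overline U .
\]
Both conditions are open in $p$, so $\sigma$ is continuous. Thus $D$ is the
image under $\gamma$ of the graph of $\sigma$, and is homeomorphic to $P$.

If $q=\infty$, then $M=D$ and we are done. If $q\in E$, we use the flow to
shrink $M$ onto $D$. Define $\theta:M\to[0,\infty)$ by
$\theta(z)=\inf\{e^t:\Psi_tz\ll q\}$. We have $q\notin M$, because $m\ll q$
and $M$ is unordered. So \eqref{e:mono} gives
\[
\theta(z)<e^t\iff\Psi_tz\ll q,\qquad\theta(z)\le e^t\iff\Psi_tz\le q .
\]
The first condition is open and the second is closed, so $\theta$ is
continuous. Moreover $D=\{\theta<1\}$ and $\theta(\Psi_tz)=e^{-t}\theta(z)$.
Hence
\[
M\to D,\quad z\mapsto\Psi_{\log(1+\theta(z))}z,\qquad\text{and}\qquad
D\to M,\quad w\mapsto\Psi_{\log(1-\theta(w))}w
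\]
are continuous and inverse to each other.
\end{proof}

It remains to find the cell that carries a given component.

\begin{lem}[Absorbing Principle]\label{l:absorb}
Let $B$ be an unordered connected component of $\Omega$ with more than one
point. There is $q\in E\cup\{\infty\}$ with $B\ll q$ such that $\Psi_tz\to q$
whenever $b\ll z\ll q$ for some $b\in B$.
\end{lem}

\begin{proof}
Let $Y=\{y\in\Omega:b<y\text{ for some }b\in B\}$. This set is invariant by
Proposition \ref{p:int}, and it is disjoint from $B$. For $y\in Y$, the same
proposition gives $\{b\in B:b\le y\}=\{b\in B:b\ll y\}$. This subset of $B$
is nonempty, closed and open, so $B\ll Y$. Since $B$ has more than one point,
it follows that $Y=\{y\in\Omega:B\le y\}$. In particular $Y$ is compact.

We claim that
\begin{equation}\label{e:inY}
b\in B,\ z\in\Gamma,\ b\ll z\quad\Longrightarrow\quad
\emptyset\ne\alpha(z)\subset Y.
\end{equation}
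Indeed, $b$ is not isolated in $B$, so there is another point $b'\in B$ with
$b'\ll z$. By Proposition \ref{p:key}, each $y\in\alpha(z)$ satisfies
$b\le y$ and $b'\le y$. One of these inequalities is strict, so $y\in Y$.

If $Y=\emptyset$, then \eqref{e:inY} and \eqref{e:escape} show that
$q=\infty$ has the required property.

Let $Y\ne\emptyset$, and take any $b\in B$ and any $z$ with $b\ll z\ll Y$.
Such points $z$ exist because $Y$ is compact. We have
$\Psi_tb\le\Psi_tz\le Y$ for $t\ge0$, so $z\in\Gamma$ by \eqref{e:normal} and
\eqref{e:escape}, and $\alpha(z)\le Y$. But also
$\emptyset\ne\alpha(z)\subset Y$. Hence $Y$ has a least element $q$, and
$\alpha(z)=\{q\}$. Thus $q\in E$ and $\Psi_tz\to q$. Since $z\ll Y$ is
equivalent to $z\ll q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cells}]
By Proposition \ref{p:cells} it suffices to show that $B\subset M(q)$ for $B$
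and $q$ as in Lemma \ref{l:absorb}. Let $b\in B$. Then $b\in L(q)$. For small
$\varepsilon>0$, the point $z=b+\varepsilon v$ satisfies $\Psi_tz\to q$ and
$\Psi_tb\le\Psi_tz\ll q$ for $t\ge0$. As the compact set $B$ has a lower
bound, $z\in R(q)$. Hence $b+2\varepsilon v\in U(q)$, and so
$b\in\overline{U(q)}$. On the other hand, the orbit of $b$ stays in the
compact set $B$, which does not contain $q$. So $b\notin U(q)$ by
\eqref{e:limit}, and therefore $b\in M(q)$.
\end{proof}

\section*{Appendix}

We justify Remark \ref{r:single}. Let $C^+$ be the nonnegative orthant. Take
a smooth function $f:\RR\to\RR$ whose zero set is a Cantor set $Z$ and which
equals $-(n+1)s$ for large $|s|$. Consider
\[
\dot x_i=f(x_i)+\sum_{j=1}^n(x_i-x_j),\qquad i=1,\dots,n.
\]
The vector field is globally Lipschitz, so it defines a flow. The
off-diagonal entries of its Jacobian equal $-1$, so the reversed system is
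cooperative and irreducible, and (H1) holds \cite[Chapter 4]{S95}. The
estimate $x\cdot\dot x\le-|x|^2+\mathrm{const}$ gives (H2). The Jacobian is
symmetric, so this is a gradient flow and $\mathcal B(\Phi)=E$.

At an equilibrium, the numbers $f(x_i)+nx_i$ all coincide. Since $Z$ has no
isolated points, $f'=0$ on $Z$, so $s\mapsto f(s)+ns$ is injective near each
point of $Z$. Hence, for $s\in Z$, the only equilibria near $(s,\dots,s)$ are
the points $(s',\dots,s')$ with $s'\in Z$. These diagonal points therefore
form uncountably many one-point components of $\mathcal B(\Phi)$, any two of
them related by $\ll$. An unordered set contains at most one of them, so no
countable family of unordered cells, such as the family of \cite{SWZ}, covers
them all. For $n=1$ a cell is a point, so no countable family of cells of any
kind covers them.

\end{document}
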